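\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\hV}{\widehat V}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[Sharp Asymptotics for Rumour Spreading]{Sharp Asymptotics for Rumour Spreading in Geometric Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study push-pull rumour spreading in Euclidean Geometric Inhomogeneous Random Graphs with power-law exponent $2<\tau<3$. Kaufmann, Lakis, Lengler, Ravi, Schaller and Sturm showed that the spreading time is doubly logarithmic, polylogarithmic or polynomial, depending on the parameters. Inside each regime their results leave a gap between the upper and the lower bound. We close all three gaps: we determine the leading constant in the \emph{ultra-fast} regime, the exponent of $\log n$ in the \emph{fast} regime, and the exponent of $n$ in the \emph{slow} regime. We also treat both phase boundaries. On one of them a fourth order of growth appears, namely $\exp(\Theta(\sqrt{\log n}))$.

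The exponent in the fast regime is strictly smaller than the previous upper bound, because the best paths form unbalanced hierarchies that pass through chains of hubs. It is the growth rate of an explicit recursion on ordered trees, which we solve in closed form for all $\tau\ge(3+\sqrt5)/2$ and for part of the remaining range.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{synchronous push-pull protocol} is a basic model for the spread of information in a network. Initially a single vertex knows a rumour. In every round each vertex calls a uniformly random neighbour, and if one party of a call knew the rumour before the round, then both know it afterwards. An edge between two vertices of large degree is rarely used, so short paths alone do not make the protocol fast.

In models of social networks, the running time depends on whether there is an underlying geometry. Fountoulakis, Panagiotou and Sauerwald~\cite{FPS} proved that $O(\log\log n)$ rounds suffice in Chung-Lu graphs with power-law exponent $2<\tau<3$. Janssen and Mehrabian~\cite{JM} found a spatial preferential attachment model that requires polynomially many. Kaufmann, Lakis, Lengler, Ravi, Schaller and Sturm~\cite{KLLRSS} showed that both behaviours occur in Geometric Inhomogeneous Random Graphs (GIRGs)~\cite{BKLgirg}, with a polylogarithmic regime in between, and they located the two phase boundaries. Inside the regimes their bounds do not match. In the polylogarithmic regime, for instance, the lower bound is $\Omega(\log n/\log\log n)$, while the exponent in the upper bound takes arbitrarily large values.

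\para{Our contribution.} We prove matching bounds for all parameters $2<\tau<3$, $\alpha>1$ and $d\ge1$. The model is the Euclidean GIRG of~\cite{KLLRSS}, rescaled to unit density. The ground space is the $d$-dimensional torus of volume $n$ with the maximum norm, and $V(x,x'):=(2|x-x'|)^d$ is the volume of a ball of radius $|x-x'|$.

\begin{defn}\label{def:girg}
Let $2<\tau<3$, $\alpha>1$ and $d\in\mathbb N$ be constants. The vertices of a \emph{GIRG} form a Poisson point process of intensity $1$ on the torus. They carry i.i.d.\ \emph{weights} $W_x\ge1$ whose density (or mass function) is $\Theta(w^{-\tau})$. Given positions and weights, the pairs $xx'$ are edges independently, with probability $\Theta\big(\min\{1,W_xW_{x'}/V(x,x')\}^\alpha\big)$.
\end{defn}

Let $u,v$ be independent uniformly random vertices of the largest component. The \emph{spreading time} $\calT$ is the number of rounds until a rumour started in $u$ reaches $v$. We abbreviate
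\[
s:=\tau-1,\qquad \sigma:=\tau-2,\qquad \beta:=\min\{\alpha,\tau\}.
\]
The following holds with high probability (whp), that is, with probability $1-o(1)$. The constants $\Lambda$ and $\Delta$ are defined in Section~\ref{sec:results}.
\begin{itemize}
\item If $\sigma\min\{\alpha,2\}<1$, spreading is \textbf{ultra-fast}, and $\calT=(2+o(1))\log\log n/\log\Lambda$.
\item If $\sigma\min\{\alpha,2\}=1$, then $\calT=(\log n)^{1+o(1)}$.
\item If $\sigma\min\{\alpha,2\}>1$ and $\sigma\beta<s$, spreading is \textbf{fast}, and $\calT=(\log n)^{\Delta+o(1)}$.
\item If $\sigma\beta=s$, then $\calT=\exp(\Theta(\sqrt{\log n}))$.
\item If $\sigma\beta>s$, spreading is \textbf{slow}, and $\calT=n^{\min\{\eta,1/d\}+o(1)}$ with $\eta=\frac{\sigma\beta-s}{s(\beta-s)}$.
\end{itemize}
By Markov's inequality, the same asymptotics hold for the time needed to inform any fixed fraction in $(0,1)$ of the largest component.

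\para{Related work.} We take several ideas from~\cite{KLLRSS}: long edges between a hub and many lighter vertices, chains of vertices of intermediate weight (whose continued fraction reappears in~\eqref{eq:ck}), and the comparison with independently activated edges. Hierarchical paths are due to Biskup~\cite{Bis04}. Lower bounds that split a path at its longest edge were developed for long-range and scale-free percolation in~\cite{Tra,Bis11,LLPS}, and splitting at a heaviest vertex is used by Gracar, Grauer and M\"orters~\cite{GGM}. Our lower bounds combine both splittings.

The closest relative of our slow regime is degree-dependent first passage percolation. For that process Komj\'athy, Lapinskas, Lengler and Schaller~\cite{KLLS1,KLLS2} determined the polynomial exponent, using a renormalisation that goes back to Berger~\cite{Ber}. Our proof in the slow regime follows their strategy. In their polylogarithmic phase, the matching lower bound is stated as a conjecture in~\cite{KLLS1}. Further variants of first passage percolation with vertex weights are studied in~\cite{BKLLS,CDK}. Growth of the type $\exp(\sqrt{\log n})$ on a phase boundary is known from homogeneous long-range models~\cite{CD,HF}. None of these papers treats push-pull, and we know of no bounds for push-pull in GIRGs that improve on~\cite{KLLRSS}.

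\para{Notation and terminology.} Logarithms are natural, and $\varphi\approx1.618$ is the golden ratio. For $p\in[1,\infty]$ we write $p'$ for the conjugate exponent, so $1/p+1/p'=1$. We cut the torus into $\lceil n^{1/d}\rceil^d$ congruent cubes, called \emph{cells}. We omit the rounding of large numbers of rounds.

\para{Some standard facts.} We have $\pr[w\le W\le3w]=\Theta(w^{-s})$ for $w\ge1$. A vertex of weight $w$ has a Poisson number of neighbours, with mean $\Theta(\min\{w,n\})$. Whp all weights are at most $n$, every cell contains at most $\log n$ vertices, and the largest component has $\Omega(n)$ vertices~\cite[Theorem~2.2]{BKLdist}. Beyond this we use only Chernoff bounds, the Mecke formula~\cite[Chapter~4]{LP}, and the BK inequality~\cite{vdBK}. The latter says that for finitely many independent bits, the probability that several increasing events occur on disjoint sets of bits is at most the product of their probabilities.

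\para{Outline of the paper.} Section~\ref{sec:results} states the results, and Section~\ref{sec:outline} explains the ideas behind them. Section~\ref{sec:tools} collects the tools that all regimes share. The ultra-fast regime is treated in Section~\ref{sec:ultra}, the fast regime in Sections~\ref{sec:fast} and~\ref{sec:fastlower}, and the slow regime in Section~\ref{sec:slow}.

\section{Results}\label{sec:results}

We begin with the ultra-fast regime. Define
\begin{equation}\label{eq:ck}
\kappa(c):=\min\{\alpha,\tau-c\},\qquad c_1:=0,\qquad c_{k+1}:=1/\kappa(c_k).
\end{equation}

\begin{thm}\label{thm:ultra}
Assume that $\alpha<\frac1{\tau-2}$ or $\tau<\frac52$, and let $\Lambda:=\max_{k\ge2}(c_k/\sigma)^{1/k}$. Then $\Lambda>1$, and whp
\[
\calT=(2+o(1))\frac{\log\log n}{\log\Lambda}.
\]
\end{thm}

The best previous lower bound was the graph distance $(2+o(1))\log\log n/|\log\sigma|$ from~\cite{BKLdist}. Theorem~\ref{thm:ultra} shows that the constant $4/|\log(\alpha\sigma)|$ in the upper bound of~\cite{KLLRSS} is optimal when $\alpha+1/\alpha\le\tau$. For $\tau<1+\sqrt2$, it lowers their constant $6/|\log(\tau\sigma)|$ to at most $4/|\log(\tau\sigma)|$.

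The exponent in the fast regime comes from a deterministic recursion.

\begin{defn}\label{def:tree}
We assign two numbers $c_S,m_S$ to every finite ordered rooted tree $S$. If $S$ is a single node, which we count as a leaf, then $c_S=m_S=0$. Otherwise let $S_1,\dots,S_k$ be the subtrees of the root, let $\rho_i:=1/(\sigma\kappa(c_{S_i}))$, and put
\[
c_S:=\sigma\rho_1\cdots\rho_k,\qquad m_S:=\sigma\sum_{i=1}^k\rho_i\cdots\rho_k\,(m_{S_i}+1).
\]
Let $M(t)$ be the supremum of $m_S$ over all trees with at most $t$ leaves.
\end{defn}

\begin{thm}\label{thm:fast}
Assume that $\tau>\frac52$ and $\alpha>\frac1{\tau-2}$, and that $\alpha<\frac{\tau-1}{\tau-2}$ or $\tau<\varphi+1$. Then the limit $\Delta:=\lim_{t\to\infty}\log t/\log M(t)$ exists and lies in $(1,\infty)$, and whp
\[
\calT=(\log n)^{\Delta+o(1)}.
\]
\end{thm}

To evaluate $\Delta$, let $\psi(p):=(1+\sigma^p)^{1/p}$ and $\psi(\infty):=1$. Since $\log\psi(p)$ is strictly convex in $1/p$, the product $\psi(p)\psi(p')$ increases from $1+\sigma^2$ to $s$ as $p$ runs through $[2,\infty]$. For $\tau\ge\frac52$ we have $1+\sigma^2\le\sigma\tau$, and we define
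\[
\Delta_1:=\max\{p\in[2,\infty]:\psi(p)\psi(p')\le\sigma\tau\}.
\]
Note that $\Delta_1=\infty$ if and only if $\tau\ge\varphi+1$.

\begin{thm}\label{thm:formula}
In the setting of Theorem~\ref{thm:fast}, let $q>1$ be the solution of
\[
1+(\tau-2)^{-q}=\beta^{q},
\]
and let $\Delta_0:=q/(q-1)$. Then $\min\{\Delta_0,\Delta_1\}\le\Delta\le\Delta_0$. In particular, $\Delta=\Delta_0$ whenever $\tau\ge\varphi+1$ or $\alpha^2\le1+(\tau-2)^{-2}$.
\end{thm}

The upper bound of~\cite{KLLRSS} has exponent $1/\log_2(1/s+1/\beta)$, which is always larger than $\Delta_0$. Indeed, $r:=s/(\sigma\beta)$ exceeds $1$, so $1/s+1/\beta=(1+\sigma r)/(1+\sigma)<r$, and $r=s/\psi(q)\le2^{1/\Delta_0}$ by H\"older's inequality. For example, for $\tau=\frac{11}4$ and $\alpha=\frac53$ the exponent was known to lie between $1$ and $4.39$, and its value is $2$. When $\Delta_1<\Delta_0$ we have no closed form for $\Delta$ in general. Remark~\ref{rem:special} shows that $\Delta_0$ is not always the answer there.

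In the slow regime, \cite{KLLRSS} gives $\calT\ge n^{\Omega(1)}$ with an unspecified exponent.

\begin{thm}\label{thm:slow}
Assume that $\tau>\varphi+1$ and $\alpha>\frac{\tau-1}{\tau-2}$. Then whp
\[
\calT=n^{\min\{\eta,\,1/d\}+o(1)},\qquad\text{where}\quad\eta:=\frac{\beta(\tau-2)-(\tau-1)}{(\tau-1)(\beta-\tau+1)}.
\]
\end{thm}

The remaining parameters form the two phase boundaries.

\begin{thm}\label{thm:boundary}
\textup{(a)} If $(\tau-2)\min\{\alpha,2\}=1$, then whp $\calT=(\log n)^{1+o(1)}$.

\textup{(b)} If $\min\{\alpha,\tau\}=\frac{\tau-1}{\tau-2}$, then whp $\calT=\exp(\Theta(\sqrt{\log n}))$.
\end{thm}

We do not determine the constant in (b). For $\alpha\ge\sqrt5$ the exponent of $\log n$ is discontinuous: it equals $1$ at $\tau=\frac52$, while Theorem~\ref{thm:formula} gives $\Delta\ge2$ for $\tau>\frac52$.

\section{Proof Outlines}\label{sec:outline}

This section is heuristic. We describe weights, volumes, counts and probabilities by their logarithms.

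\para{The basic step.} Say that a vertex has \emph{reach} $g$ if, in the available time, it exchanges the rumour with a given hub of weight $y$ at volume distance $y+g$. The heaviest vertex in a volume $sy=y+\sigma y$ has weight about $y$. So reach $g$ allows a vertex to inform a hub of weight $g/\sigma$.

Suppose that vertices of weight $a$ have reach $ca+m$. Then a hub of weight $h$ informs $h+ca+m-sa$ of them. Each of these is adjacent to a second hub, of weight $y$ and at volume distance $y+g$, with probability $-\alpha\max\{g-a,0\}$, and calls it with probability $-a$. Optimising over $a$, we find that the first hub has reach $(h+m)/\kappa(c)$.

\para{Ultra-fast regime.} Iterating the basic step gives reach $c_kz$ to a vertex of weight $z$ in $k$ rounds. Its weight is thus multiplied by $c_k/\sigma$, and we repeat this with the best $k$.

\para{Fast regime, upper bound.} Now $c_k\le\sigma$, so multiplication gains nothing. However, we can wait a few rounds at every edge, which adds a small amount to the reach in every basic step. A tree $S$ is a strategy for collecting these amounts. It passes through a chain of hubs, and its $i$-th subtree tells us how to connect the $i$-th hub to the lighter vertices that call the next one. Not every tree can be realised in space, but an exchange argument shows that an optimal tree can.

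\para{Lower bounds.} We bound connection probabilities by induction on the length of a path. If the path visits a vertex that is heavier than any strategy could reach in that time, we split it there. Otherwise we split it at its longest edge. The induction closes because we allow a separate cap on the weight at every position of the path.

\para{Slow regime.} Here $n^\eta$ is the time at which the first edge of macroscopic length is used, and $n^{1/d}$ is the time needed to cross the torus in short steps. A renormalisation with boundedly many scales shows that no mixture of the two is substantially faster.

\section{Tools}\label{sec:tools}

By induction, the sequence $c_k$ is non-decreasing and bounded by $1$. Its limit $c_*$ satisfies $c_*=1/\kappa(c_*)$, and
\begin{equation}\label{eq:sign}
c_*-\sigma\ \text{ has the same sign as }\ 1-\sigma\min\{\alpha,2\}.
\end{equation}
Indeed, if $\sigma\min\{\alpha,2\}\ge1$, then $c_k\le1/\min\{\alpha,2\}\le\sigma$ by induction. On the other hand, $c_*\ge1/\alpha$ and $c_*(\tau-c_*)\ge1$, where $c(\tau-c)$ increases on $[0,1]$ and equals $2\sigma$ at $c=\sigma$. We will also use that, for $a\ge0$ and $0\le c\le1$,
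\begin{equation}\label{eq:key}
a+\frac{h+ca-\tau a}{\kappa(c)}\le\frac h{\kappa(c)}.
\end{equation}

\subsection{Tools for upper bounds}

Let $f(x,x';T)$ be the probability, given the graph, that a rumour started in $x$ has not reached $x'$ after $T$ rounds. Reversing the order of the rounds shows that $f$ is symmetric in $x$ and $x'$. Moreover, $f(x,x'';T+T')\le f(x,x';T)+f(x',x'';T')$.

A \emph{planting} is a finite set $F$ of weighted points together with an arbitrary graph on $F$. We write $\E_F$ for the expectation in the model where $F$ is added to the Poisson process, the edges inside $F$ are as prescribed, and all other edges are sampled as usual. By the Mecke formula, a sum over unplanted vertices can be estimated by adding these vertices to the planting. This will replace all independence between different parts of a path.

\begin{lemma}\label{lem:relay}
Let $x_0,x_k\in F$, $X_0=\{x_0\}$ and $X_k=\{x_k\}$. For $0<i<k$, let $X_i$ be the set of unplanted vertices in some fixed set of weighted points, and let $\mu_i=\E|X_i|>0$. Suppose that $\E_{F'}f(x,x';T_i)\le\eps_i$ whenever $F'$ extends $F$ by at most two points and $x,x'\in F'$ are possible elements of $X_{i-1}$ and $X_i$. Then
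\[
\E_Ff\Big(x_0,x_k;\sum_{i=1}^kT_i\Big)\le\sum_{i=1}^{k-1}e^{-\mu_i/8}+4\sum_{i=1}^k\eps_i.
\]
\end{lemma}

\begin{proof}
Put $\mu_0=\mu_k=1$. The first sum bounds the probability that $|X_i|<\mu_i/2$ for some $i$. Otherwise, average the triangle inequality for $f$ over all choices of one vertex from each $X_i$. This bounds $f(x_0,x_k;\sum_iT_i)$ by $\sum_i\frac4{\mu_{i-1}\mu_i}\sum_{x\in X_{i-1},x'\in X_i}f(x,x';T_i)$. Terms with $x=x'$ vanish, and the Mecke formula gives the claim.
\end{proof}

The next lemma lets us start from heavy vertices. The first part of its proof is a variant of the bulk lemma of~\cite{BKLdist}.

\begin{lemma}\label{lem:ladder}
Let $\eps,c>0$ and $\gamma>1$ be constants. Let $w_j=w_0^{\gamma^j}$ for $0\le j\le J$, where $w_0\to\infty$, $w_0=n^{o(1)}$ and $w_J^{s+\eps}\le n$. Suppose that for all plantings $F$ with at most six points and all $x,x'\in F$:
\begin{enumerate}
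\item[(a)] if $W_x\ge w_{j-1}$, $W_{x'}\ge w_j$ and $V(x,x')\le w_j^{s+2\eps}$, then $\E_Ff(x,x';T_j)\le\exp(-w_j^c)$;
\item[(b)] if $W_x,W_{x'}\ge w_J$, then $\E_Ff(x,x';T_*)\le\exp(-w_J^c)$.
\end{enumerate}
Then whp $\calT\le2w_0^7+T$, where $T:=T_*+2\sum_{j=1}^JT_j$.
\end{lemma}

\begin{proof}
Write $w=w_0$. Call a vertex \emph{heavy} if its weight is at least $w$, and \emph{light} otherwise. We first show, for some constant $C$, that whp there is a heavy vertex $x$ with $V(u,x)\le w^C$ and $f(u,x;w^7)\le1/w$. By the Mecke formula, it suffices to show that whp a planted light vertex $u$ either has this property or lies in a component with fewer than $w^4$ vertices.

Run a breadth-first search from $u$ among the light vertices, until it ends or has processed $w^4$ vertices. Let $A$ be the set of processed vertices. The new light neighbours of a processed vertex are dominated by its unconditioned Poisson neighbourhood, and the heavy vertices are independent of the search. Fix $0<\theta<\min\{\alpha,s\}-1$. Since $\min\{1,r\}^\alpha\le r^{1+\theta}$, a light vertex has in expectation $O(w^{1+\theta}U^{-\theta})$ neighbours outside the ball of volume $U$ around it. Take $U=w^{7/\theta}$. Then whp $A$ and its heavy neighbours lie in the ball of volume $w^C$ around $u$, for a suitable $C$. Whp every light vertex in this ball has degree at most $w^2$, and every cell meeting it has at most $w$ vertices.

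If $|A|=w^4$, then $A$ meets at least $w^3$ cells. The number of heavy neighbours of $A$ is then Poisson with mean $\Omega(w^{3-s})$, so whp there is one. If $|A|<w^4$ and there is none, then $A$ is the component of $u$. Finally, a heavy neighbour $x$ of $A$ is joined to $u$ by at most $w^4$ edges, each with an endpoint of degree at most $w^2$. The rumour needs at most $w^6$ rounds for this path in expectation, so $f(u,x;w^7)\le1/w$.

Now let $x,x'$ be heavy points in a planting with at most four points. We apply Lemma~\ref{lem:relay} to the following sets: for $j=1,\dots,J$, the vertices of weight at least $w_j$ in the ball of volume $w_j^{s+\eps}$ around $x$; and then the same sets around $x'$ in reverse order. Their means are $\Omega(w_j^\eps)$, so (a) and (b) give $\E_Ff(x,x';T)\le\exp(-w^{\Omega(1)})$. Sum $f(x,x';T)$ over all quadruples $(u,x,v,x')$ with $x,x'$ heavy and $V(u,x),V(v,x')\le w^C$. The expectation of this sum is $O(n^2w^{2C})\exp(-w^{\Omega(1)})=o(n^2)$. Together with the first part, applied to $u$ and to $v$, this proves the lemma.
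\end{proof}

We now formalise the basic step. Fix $0<\delta\le(2-s)/10$ and put $\chi:=2-s-\delta\ge9\delta$. Let $K\le\sqrt n$ be large and let $\nu\in\{0,1\}$. A \emph{block} consists of $K^{1-\nu}$ rounds. A vertex \emph{has level $y$} if its weight is at least $K^{1+y}$; levels are non-negative. Two points are \emph{within range $\ell$} if $V(x,x')\le K^{s+\delta+\ell}$. All pairs are within range $\ell_n:=\log_Kn-s-\delta$, and $\ell_n\ge\chi$. Put $\eps_K:=\exp(-K^{\delta/2})$.

\begin{defn}
The triple $(y,z,\ell)$ has a \emph{$(t,D)$-link} if $\E_Ff(x,x';tK^{1-\nu})\le t\,6^D\eps_K$ for all plantings with $|F|\le K-2D$ and all $x,x'\in F$ that have levels $z$ and $y$ and are within range $\ell$.
\end{defn}

This property is symmetric in $y$ and $z$. It is preserved if we increase $y$, $z$, $t$ or $D$, or decrease $\ell$.

\begin{lemma}\label{lem:rules}
The following holds for all $K$ larger than a constant that depends only on $\delta$ and the model.
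\begin{enumerate}
\item[(L1)] If $\tau a+2\nu\le z\le y$ and $z+a\le\ell_n$, then $(y,z,\ell^+)$ has a $(2,1)$-link, where $\ell^+=y+\chi+a+(z-\tau a-2\nu)/\alpha$.
\item[(L2)] Let $\ell^+=y+\chi+a+(\ell-\tau a-\nu)/\alpha$ and $\tau a+\nu\le\ell\le\min\{\ell^+,\ell_n\}$. If $(z,a,\ell)$ has a $(t,D)$-link, then $(y,z,\ell^+)$ has a $(t+1,D+1)$-link.
\item[(L3)] Let $y_0,\dots,y_k$ be levels with $sy_1\le\dots\le sy_{k-1}\le\min\{\ell,\ell_n\}$. Suppose that $(y_i,y_{i-1},sy_i+\delta)$ has a $(t_i,D)$-link for $0<i<k$, and that $(y_k,y_{k-1},\ell+\delta)$ has a $(t_k,D)$-link. Then $(y_k,y_0,\ell)$ has a $(\sum_it_i,D+1)$-link.
\end{enumerate}
\end{lemma}

\begin{proof}
(L2) Let $x,x'\in F$ have levels $z,y$ and be within range $\ell^+$. Let $X$ be the set of unplanted neighbours of $x'$ that have weight in $[K^{1+a},3K^{1+a}]$ and are within range $\ell$ of $x$. A point with this weight and position has volume distance at most $2^dK^{s+\delta+\ell^+}$ from $x'$, so it is adjacent to $x'$ with probability $\Omega(K^{-(\ell-\tau a-\nu)})$. Hence $|X|$ is Poisson with mean
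\[
\mu=\Omega\big(K^{\delta+\ell-sa-(\ell-\tau a-\nu)}\big)=\Omega(K^{\delta+a+\nu}).
\]
Call a vertex of $X$ \emph{bad} if its degree exceeds $CK^{1+a}$, for a large constant $C$, or if it has not received the rumour from $x$ after $t$ blocks. The planting contributes at most $K$ to its degree. By the Mecke formula, the expected number of bad vertices is therefore at most $\mu(1+t6^D)\eps_K$.

So at least $\mu/4$ vertices of $X$ are not bad, except with probability $\eps_K+4(1+t6^D)\eps_K$. Given the graph and the first $t$ blocks, each of them calls $x'$ in the next block independently with probability $\Omega(K^{-a-\nu})$. None does so with probability at most $\eps_K$. The total failure probability is at most $(6+4t6^D)\eps_K\le(t+1)6^{D+1}\eps_K$.

(L1) Now let $X$ consist of the unplanted common neighbours of $x$ and $x'$ that have weight in $[K^{1+a},3K^{1+a}]$ and are within range $z+a\le\ell^+$ of $x$. Such a point is adjacent to $x$ with probability $\Omega(1)$, and to $x'$ with probability $\Omega(K^{-(z-\tau a-2\nu)})$. Hence $\mu=\Omega(K^{\delta+2a+2\nu})$. As before, at least $\mu/4$ vertices of $X$ have degree at most $CK^{1+a}$, except with probability $5\eps_K$. Each of them calls $x$ in the first block and $x'$ in the second, independently with probability $\Omega(K^{-2a-2\nu})$. The failure probability is at most $6\eps_K$.

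(L3) Apply Lemma~\ref{lem:relay}, where $X_i$ consists of the vertices of level $y_i$ within range $sy_i$ of the endpoint of level $y_0$. The means are $\Omega(K^\delta)$, and the extra range $\delta$ pays for the triangle inequality. The failure probability is at most $(k+4\cdot6^D\sum_it_i)\eps_K$.
\end{proof}

For $\nu=0$, rule (L1) with $z=a=0$ says that
\begin{equation}\label{eq:base}
(y,0,y+\chi)\ \text{ has a $(2,1)$-link for every } y\ge0.
\end{equation}

\begin{cor}\label{cor:finish}
Let $\nu=0$ and $K\to\infty$. If $(0,0,\ell_n)$ has a $(t,D)$-link with $D+\log t\le K^{\delta/3}$, then whp $\calT=O(tK)$.
\end{cor}

\begin{proof}
Choose $\eps>0$ and $\gamma>1$ with $\gamma(s+2\eps)=2$. We use Lemma~\ref{lem:ladder} with $w_J=K$ and $(\log K)^{1/\gamma}\le w_0\le\log K$. Condition (b) holds with $T_*=tK$. Condition (a) holds with $T_j=2w_{j-1}$, by~\eqref{eq:base} with $y=0$ and with $w_{j-1}$ in place of $K$. Finally, $w_0^7+\sum_jT_j=O(K)$.
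\end{proof}

\subsection{Tools for lower bounds}

We generate the calls from independent uniform labels $Z_{x,x',r}\in[0,1]$: in round $r$, the vertex $x$ calls the neighbour $x'$ with the smallest label. An edge $xx'$ is \emph{active} in round $r$ if
\[
\min\{Z_{x,x',r},Z_{x',x,r}\}\le\log^2n/\min\{W_x,W_{x'}\}.
\]
Whp all calls in the first $n$ rounds use active edges. For callers of weight at most $\log^2n$ this is automatic. For a caller $x$ with weight in $[\log^2n,n]$, the number of neighbours with label at most $\log^2n/W_x$ is Poisson with mean $\Omega(\log^2n)$, and a union bound applies.

In Sections~\ref{sec:ultra} and~\ref{sec:fastlower} we pass to a finite model. Fix $1\le T\le n$ and let $N:=T\log^2n$. We write $A\lesssim B$ if $A\le N^CB$ for a constant $C$ that depends only on the model. The \emph{class} of a vertex $x$ is $\lfloor\log_NW_x\rfloor$. A \emph{site} is a pair of a cell and a class in $[0,\log_Nn]$. It is \emph{open} if it contains a vertex. Sites are open independently, with probability $O(N^{-sa})$ for class $a$.

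For sites $u,v$ let $\hV(u,v):=(1+r)^d$, where $r$ is the distance of their cells in the discrete torus of cells. Summing over the cells of the sites $w$ of one class, we have
\begin{equation}\label{eq:conv}
\sum_w\frac1{\hV(u,w)}\lesssim1,\qquad\sum_w\frac1{\hV(u,w)\hV(w,v)}\lesssim\frac1{\hV(u,v)}.
\end{equation}
Condition on a vertex set with at most $\log n$ vertices per cell. Different pairs of sites are then joined independently by edges that are active in the first $T$ rounds. We can therefore dominate these connections by independent \emph{open bonds}, which are also independent of the sites, such that the bond between sites $u,v$ of classes $a\le a'$ is open with probability
\begin{equation}\label{eq:bond}
\lesssim N^{-a}\min\{1,N^{a+a'}/\hV(u,v)\}^\alpha\le N^{a'}/\hV(u,v).
\end{equation}
An \emph{open path} is a path of distinct sites whose bonds and inner sites are open. Up to an event of probability $o(1)$, the event $\calT\le T$ implies that the sites of the two random vertices have class $0$ and are joined by an open path of length at most $T$.

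Every path $u=v_0,\dots,v_t=v$ with $t\le N$ has a \emph{long bond} $v_rv_{r+1}$, meaning that $\hV(v_r,v_{r+1})\ge\hV(u,v)/N^d$. A union bound over $r$ and over the classes of $v_r$ and $v_{r+1}$ costs a factor $\lesssim1$.

\begin{lemma}\label{lem:long}
Fix $r,r'\ge0$ with $r+r'+1=t$, classes $a\le a'$, and $\kappa\in[1,\alpha]$. Let $X$ be the set of open sites of class $a$ that are reached from $u$ by an open path of length $r$ obeying given caps on its classes, with $X=\{u\}$ if $r=0$. Define $X'$ in the same way from $v$, $r'$ and $a'$. Suppose that $\E|X|\lesssim N^x$ and $\E|X'|\lesssim N^{x'}$. Then the probability that $u$ and $v$ are joined by an open path made of two such paths and a long bond is $\lesssim N^R/\hV(u,v)$, for each of
\[
R=\Big(a+\frac{x-a}\kappa\Big)+\Big(a'+\frac{x'}\kappa\Big)\qquad\text{and}\qquad R=\Big(a+\frac{x-a}\kappa\Big)+(a'+x').
\]
\end{lemma}

\begin{proof}
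Let $p$ be the largest probability of a long bond between these classes. By~\eqref{eq:bond}, $p^{1/\kappa}\lesssim N^{a+a'-a/\kappa}/\hV(u,v)$. By the BK inequality, the probability in question is at most $\min\{1,p\,\E|X|\,\E|X'|\}\le(p\,\E|X|\,\E|X'|)^{1/\kappa}$. This is the first bound. For the second, fix $v_{r+1}$. The part from $u$ to $v_{r+1}$ exists with probability at most $\min\{1,p\,\E|X|\}\le(p\,\E|X|)^{1/\kappa}$. Now apply the BK inequality and sum over $v_{r+1}$.
\end{proof}

\section{Ultra-fast regime}\label{sec:ultra}

In this section we prove Theorem~\ref{thm:ultra}. By~\eqref{eq:sign} we have $c_*>\sigma$. Hence the maximum defining $\Lambda$ is attained, and $\Lambda>1$.

\subsection{Upper bound}

We use links with $\nu=1$, so that a block is a single round.

\begin{lemma}\label{lem:chain}
For every $k\ge2$ there is a constant $C_k$ such that $(y,z,y+c_kz-C_k)$ has a $(k,k)$-link whenever $C_k\le z\le y$ and $(1+c_k)z\le\ell_n$.
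\end{lemma}

\begin{proof}
For $k=2$ apply (L1), with $a=0$ if $\alpha\le\tau$ and with $a=(z-2)/\tau$ otherwise. Now suppose that the claim holds for $k$. If $c_{k+1}=1/\alpha$, then $c_{k+1}=c_2$ and there is nothing to prove. Otherwise $c_{k+1}=1/(\tau-c_k)$. Put $a:=c_{k+1}(z-C_k-1)$, so that $C_k\le a\le z$ if $C_{k+1}$ is large. By induction, $(z,a,\ell)$ has a $(k,k)$-link for $\ell:=z+c_ka-C_k=\tau a+1$. Since $\ell\le z+a\le\min\{y+a,\ell_n\}$, rule (L2) gives a $(k+1,k+1)$-link for $(y,z,y+a)$.
\end{proof}

Let $k$ attain the maximum in $\Lambda$. Take $1<\gamma<c_k/\sigma$ so close to $c_k/\sigma$ that $\gamma s>1+c_k$, and take $\eps>0$ with $\gamma(s+2\eps)<\gamma+c_k$. We apply Lemma~\ref{lem:ladder} with $w_J^{s+\eps}=n$ and $(\log\log\log n)^{1/\gamma}\le w_0\le\log\log\log n$. Thus $J\le\log\log n/\log\gamma$.

To check (a), let $z$ be a large constant, and define $K$ and $y$ by $w_{j-1}=K^{1+z}$ and $w_j=K^{1+y}$. Then $y=\gamma z+O(1)$ and $\ell_n\ge\gamma sz-O(1)\ge(1+c_k)z$. The link from Lemma~\ref{lem:chain} covers all volume distances up to $K^{(\gamma+c_k)z-O(1)}\ge w_j^{s+2\eps}$. So (a) holds with $T_j=k$. Condition (b) follows from the case $j=J$, with $T_*=k$. Hence whp $\calT\le(2k+o(1))\log\log n/\log\gamma$. Letting $\gamma$ tend to $c_k/\sigma$ gives the upper bound.

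\subsection{Lower bound}

Put $e_k:=\sigma(\Lambda^k-1)$ for $k\ge0$. Then $e_i+e_j\le e_{i+j}$ and $c_k\le\sigma+e_k$. Therefore, for $0\le z\le b$,
\begin{equation}\label{eq:Phi}
\Phi_t(b,z):=\max_{1\le k\le t}(e_{t-k}b+c_kz)\le e_tb+\sigma z.
\end{equation}

\begin{lemma}\label{lem:valley}
There is a constant $C$ with the following property. Let $u,v$ be sites of classes $z\le y$, let $z\le b\le y$, and let $1\le t\le N$. The probability that $u$ and $v$ are joined by an open path of length $t$ with inner classes at most $b$ is at most $N^{y+\Phi_t(b,z)+C(2t-1)}/\hV(u,v)$.
\end{lemma}

\begin{proof}
We use induction on $t$. In each case below, the error terms of the subpaths enter with coefficients at most $1$ and add up to at most $C(2t-2)$. The remaining factors are $\lesssim1$. So we omit the error terms and track only the main exponent.

Suppose first that the largest inner class $a$ is at least $z$, and that it occurs at position $j$. We split the path there and apply the induction hypothesis with cap $a$ to both parts. By the BK inequality, \eqref{eq:conv} and~\eqref{eq:Phi}, the exponent is
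\[
\big(a+\Phi_j(a,z)\big)-sa+\big(y+\Phi_{t-j}(a,a)\big)\le y+e_{t-j}a+\Phi_j(a,z)\le y+\Phi_t(b,z).
\]

Now suppose that all inner classes are smaller than $z$. This includes the case $t=1$. Let $v_rv_{r+1}$ be a long bond with classes $a,a'$, and let $r'=t-r-1$. In Lemma~\ref{lem:long} we may take, by the induction hypothesis with cap $z$,
\[
x=z+\Phi_r(z,a)-sa\quad(r\ge1),\qquad x'=y+\Phi_{r'}(z,a')-sa'\quad(r'\ge1),
\]
and $x=0$ if $r=0$, and $x'=0$ if $r'=0$. In all cases $a+x\le z+e_rz$ and $a'+x'\le y+e_{r'}z$. We use the second bound of Lemma~\ref{lem:long}.

If $a\le a'$ and $r=0$, then $\kappa=1$ gives the exponent $a'+x'\le y+e_{t-1}z$. If $a\le a'$ and $r\ge1$, let $k$ attain $\Phi_r(z,a)$ and take $\kappa=\kappa(c_k)$. By~\eqref{eq:key}, the exponent is at most
\[
c_{k+1}(z+e_{r-k}z)+y+e_{r'}z\le y+e_{t-k-1}z+c_{k+1}z.
\]
If $a'<a$, then $r'\ge1$ and we exchange the roles of the two sides. Let $k$ attain $\Phi_{r'}(z,a')$ and take $\kappa=\kappa(c_k)$. Since $z\le y$ and $c_{k+1}\le1$, the exponent is at most
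\[
c_{k+1}(y+e_{r'-k}z)+z+e_rz\le y+e_{t-k-1}z+c_{k+1}z.
\]
All three bounds are at most $y+\Phi_t(b,z)$.
\end{proof}

Let $T=(2-\eps)\log\log n/\log\Lambda$, and let $b_t:=C'(\Lambda^t-1)$ for a large constant $C'$. Fix a site $u$ of class $0$. Let $n_t(y)$ be the expected number of open sites of class $y$ at the end of an open path $u=v_0,\dots,v_t$ in which $v_i$ has class at most $\min\{y,b_i\}$ for all $i<t$. Put $n_0(0)=1$. We claim that
\begin{equation}\label{eq:records}
n_t(y)\le N^{\sigma(b_t-y)-3}\qquad\text{for }1\le t\le T.
\end{equation}
Split the path at a site $v_j$, $j<t$, whose class $z\le b_j$ is largest among $v_0,\dots,v_{t-1}$, and put $k=t-j$. By induction $n_j(z)\le N^{\sigma(b_j-z)}$. By the BK inequality, Lemma~\ref{lem:valley} and~\eqref{eq:Phi}, the contribution of $(j,z)$ has exponent at most
\[
\sigma(b_j-z)+\sigma\Lambda^kz-\sigma y+O(k)\le\sigma(\Lambda^kb_j-y)+O(k).
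\]
Since $b_t-\Lambda^kb_j=C'(\Lambda^k-1)\ge C'(\Lambda-1)k$, this proves~\eqref{eq:records} for large $C'$.

Call $u$ \emph{exceptional} if for some $t\le T$ an open path of length $t$ leads from $u$ to an open site of class larger than $b_t$. Applying~\eqref{eq:records} to the first such site on the path, we see that $u$ is exceptional with probability at most $1/N$. So whp only $o(n)$ vertices lie in exceptional sites.

On an open path of length at most $T$ between two non-exceptional sites of class $0$, all classes are at most $b:=b_{T/2}=O((\log n)^{1-\eps/2})$. By~\eqref{eq:conv} and~\eqref{eq:bond}, the expected number of such paths from a given site is at most $N^{O(T(b+1))}=n^{o(1)}$. Hence whp they join only $o(n^2)$ pairs of vertices, and $\calT>T$. This completes the proof of Theorem~\ref{thm:ultra}.\qed

\section{Fast regime}\label{sec:fast}

Throughout Sections~\ref{sec:fast} and~\ref{sec:fastlower} we assume that $\sigma\min\{\alpha,2\}\ge1$. Thus $\sigma\ge\frac12$ and $c_*\le\sigma$.

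\subsection{Trees}

For a tree $S$, let $|S|$ be the number of leaves and $\|S\|$ the number of nodes. Put $\kappa_S:=\kappa(c_S)$ and $\rho_S:=1/(\sigma\kappa_S)$. A node used as a subscript stands for the subtree below it. By induction,
\[
c_S\le c_*,\qquad\min\{\alpha,2\}\le\kappa_S\le\beta,\qquad\rho_S\le c_*/\sigma\le1.
\]
A path with $k$ nodes has $c_S=c_k$.

Give the root the coefficient $\lambda=1$. If a node $v$ has children $v_1,\dots,v_k$, put $\lambda_{v_i}:=\lambda_v\sigma\rho_{v_i}\cdots\rho_{v_k}$. Then $m_S$ is the sum of $\lambda_v$ over all nodes other than the root. There are at most $|S|$ nodes at depth $D$, and each has $\lambda_v\le\sigma^D$. So $M(t)=O(t)$, and if $|S|\le t$, the nodes below depth $C\log t$ contribute at most $1$, for a suitable constant $C$.

For a scale $\xi>0$, define the increasing affine maps
\[
g_S(z):=c_Sz+\xi m_S,\qquad\phi_S(y):=\rho_S(y+\xi m_S+\xi).
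\]
Definition~\ref{def:tree} says that $g_S=\sigma\,\phi_{S_k}\circ\dots\circ\phi_{S_1}$. For $z\ge0$ let
\[
g_0(z):=\sigma z,\qquad g_t(z):=\sup_{|S|\le t}g_S(z)\quad(t\ge1),\qquad H_t(z):=\max\{z,g_t(z)/\sigma\}.
\]
Each $g_t$ is non-decreasing and $\sigma$-Lipschitz. Moreover $g_1\le g_2\le\cdots$ and $H_0\le H_1\le\cdots$. Concatenating the lists of subtrees of two roots shows that $g_j(g_i(z)/\sigma)\le g_{i+j}(z)$ for $i,j\ge0$. Consequently
\begin{align}
g_j(H_i(z))&\le g_{i+j}(z)&&\text{for }j\ge1,\label{eq:P1}\\
g_i(z)+g_j(a)&\le g_{i+j}(z)+\sigma a&&\text{for }j\ge0\text{ and }\sigma a\ge g_i(z).\label{eq:P2}
\end{align}
We can also append a tree $S$ as the last subtree of an existing root, or place it below a new root. This gives the first of the following inequalities, and the second follows by taking for $S$ a long path:
\begin{equation}\label{eq:P3}
\frac{H_i(z)+\xi m_S+\xi}{\kappa_S}\le g_{i+|S|}(z),\qquad c_*(H_i(z)+\xi)\le g_{i+1}(z).
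\end{equation}

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item[(a)] If $c_*=\sigma$, then $M(t)=\Theta(t)$.
\item[(b)] If $c_*<\sigma$, $1<p\le\Delta_1$ and $\psi(p')\le\sigma\beta$, then $M(t)=O(t^{1/p}\log t)$. The case $p=\infty$ is allowed.
\item[(c)] If $c_*<\sigma$ and $\sigma\beta<s$, then $M(t)=\Omega(t^{1/\Delta_0})$, and $\log M(t)/\log t$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The second inequality in~\eqref{eq:P3}, with $z=0$, gives $M(t+1)\ge M(t)+\sigma$.

(b) Let $q=p'$. We first show that every tree satisfies
\begin{equation}\label{eq:super}
1+\sigma^q\le(\sigma\kappa_S)^q+c_S^q.
\end{equation}
If $\kappa_S=\alpha$, this follows from $\psi(q)\le\sigma\alpha$. So let $\kappa_S=\tau-c_S$. If $p\ge2$, H\"older's inequality gives
\[
\psi(p)\psi(q)\le\sigma\tau=1\cdot\sigma\kappa_S+\sigma\cdot c_S\le\psi(p)\big((\sigma\kappa_S)^q+c_S^q\big)^{1/q}.
\]
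If $p<2$, consider the convex function $c\mapsto\sigma^q(\tau-c)^q+c^q$. Its derivative at $c=\sigma$ is $q\sigma^{q-1}(1-2^{q-1}\sigma)\le0$. So on $[0,\sigma]$ it is at least $(2\sigma)^q+\sigma^q\ge1+\sigma^q$. This proves~\eqref{eq:super}.

Put $\theta_v:=1-(c_v/\sigma)^q$, which is at least $1-c_*/\sigma>0$. Then~\eqref{eq:super} reads $\sigma^q\theta_v\le\rho_v^{-q}-1$. For a node $v$ with children $v_1,\dots,v_k$ we obtain a telescoping sum,
\[
\sum_i\lambda_{v_i}^q\theta_{v_i}\le\lambda_v^q\sum_i(\rho_{v_i}\cdots\rho_{v_k})^q(\rho_{v_i}^{-q}-1)=\lambda_v^q\theta_v.
\]
Hence the sum of $\lambda_v^q$ over any one depth is $O(1)$. By H\"older's inequality, the sum of $\lambda_v$ over that depth is $O(t^{1/p})$. Only $O(\log t)$ depths matter.

(c) Let $q=\Delta_0'$, $\theta_1=1/(\sigma\beta)$ and $\theta_2=1/\beta$, so that $\theta_1^q+\theta_2^q=1$. If we append $S_2$ to the root of a tree $S_1$ with $m_{S_1}>0$, the new tree has $m_S\ge\theta_1m_{S_1}+\theta_2m_{S_2}$. So the least number $t(m)$ of leaves needed for $m_S\ge m$ satisfies
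\begin{equation}\label{eq:rec}
t(m)\le\sum_it(\theta_i^{q-1}m),\qquad\text{where}\quad\sum_i(\theta_i^{q-1})^{q'}=1.
\end{equation}
Also $t(m)=1$ for $m\le1/\beta$. By induction $t(m)=O(m^{q'})$ for $m\ge1$, which is the first claim.

For the convergence, call a node \emph{branching} if it has at least two children. Since $\rho_v\le c_*/\sigma<1$, the coefficients of the children of $v$ sum to $O(\lambda_v)$, and an only child has coefficient at most $\sigma\lambda_v$. Hence $m_S=O(1+\sum_{v\text{ branching}}\lambda_v)$. Let $t$ be large, and take $S$ with $|S|\le t$ and $m_S\ge M(t)/2$. Then at some depth the branching nodes have total coefficient $\Omega(M(t)/\log t)$.

Branching nodes have $c_v\le c_*^2/\sigma<c_*$. Fix $k$ with $c_k\ge c_*^2/\sigma$. Take a tree $S'$ with $|S'|\le t'$ and $m_{S'}\ge M(t')/2$, and put a path of $k$ new nodes above its root. The resulting tree has $c\ge c_k$ and $m\ge\tau^{-k}m_{S'}$. Substitute it for the subtree of every branching node at the chosen depth. This does not decrease any coefficient at that depth. Hence
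\[
M(tt')\ge\frac{M(t)}{C\log t}\,M(t')
\]
for a constant $C$ and all $t'$. Iterating with $t$ fixed gives $\liminf_{r\to\infty}\log M(r)/\log r\ge\log\big(M(t)/(C\log t)\big)/\log t$. Now take the limit superior over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Lemma~\ref{lem:growth}(c) shows that $\Delta$ exists and is at most $\Delta_0$. Part (b) with $p=\min\{\Delta_0,\Delta_1\}$ gives the lower bound, and in particular $\Delta>1$. If $\tau\ge\varphi+1$, then $\Delta_1=\infty$. If $\alpha^2\le1+\sigma^{-2}$, then $\Delta_0\le2\le\Delta_1$.
\end{proof}

\begin{rem}\label{rem:special}
For $\alpha\ge3$ there are infinitely many $\tau<\varphi+1$ with $\Delta=\Delta_1<\Delta_0$. To see this, let $\frac52<\tau<\varphi+1$, $p=\Delta_1$ and $q=p'$. Then $\psi(q)<\psi(p)\psi(q)=\sigma\beta$, so $\Delta_1<\Delta_0$. Put $c=\tau\sigma^p/(1+\sigma^p)$ and $\rho=1/(\sigma(\tau-c))$. This is the equality case of H\"older's inequality above, so $\rho^{-q}+c^q=1+\sigma^q$. As $\tau\uparrow\varphi+1$, we have $c\to0$ and $\rho\to1/\varphi$. By continuity, there are infinitely many $\tau$ for which $c\le1/\tau$ and $c=\sigma\rho^k$ with an integer $k\ge2$. For these $\tau$, the trees with $c_S\ge c$ include the two-node path and are closed under joining $k$ of them at a new root. The coefficients of the $k$ subtrees are at least $\theta_i=\sigma\rho^i$, $1\le i\le k$, and $\sum_i\theta_i^q=1$. So~\eqref{eq:rec} holds within this family, and $\Delta\le\Delta_1$.
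\end{rem}

\subsection{Realising an optimal tree}

\begin{prop}\label{prop:upper}
Let $\eps>0$. If $t=(\log n)^{O(1)}$ and $M(t)\ge\log n$, then whp $\calT=O(t\log t\cdot(\log n)^\eps)$.
\end{prop}

Among the trees with at most $t$ leaves, let $S$ maximise $m_S-\|S\|/t^2$. A maximiser exists because $m_S$ is bounded.

\begin{lemma}\label{lem:shallow}
For large $t$, the tree $S$ has height $O(\log t)$, and $m_S\ge M(t)-1$.
\end{lemma}

\begin{proof}
Take any tree with at most $t$ leaves and delete all nodes below depth $2D$. The map $c\mapsto1/(\sigma\kappa(c))$ is $\sigma$-Lipschitz on $[0,\sigma]$ and has values in $[0,1]$. By induction on $j$, a node at depth $2D-j$ with $l$ leaves below it changes its value $c_v$ by at most $l\sigma^j$. So at depths up to $D$, every $\rho_v$ changes by at most $t\sigma^D$. Up to a power of $\sigma$, the coefficient of such a node is a product of at most $tD$ of these factors. Hence $m$ decreases by at most $t^3D^2\sigma^D+t\sigma^D/(1-\sigma)$. This is less than $t^{-2}$ for a suitable $D=O(\log t)$.

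Thus $S$ has height at most $2D$. The second claim follows by comparing $S$ with the truncation of a tree with $m\ge M(t)-\frac12$, which has at most $t(2D+1)$ nodes.
\end{proof}

We use links with $\nu=0$ and $K=(\log n)^\eps$. Choose the scale $\xi$ such that $\xi(sm_S/\sigma+1)=\ell_n$. Since $\ell_n=o(\log n)$, we have $\xi\le\delta$.

We assign an \emph{input} $z_v$ and a \emph{hub level} $h_v$ to every node, from the root downwards. The root has $z=0$ and $h=\xi m_S/\sigma$. If $v$ has children $v_1,\dots,v_k$, put
\[
y_0:=z_v,\qquad y_i:=\phi_{v_i}(y_{i-1}),\qquad h_{v_i}:=y_{i-1},\qquad z_{v_i}:=\begin{cases}0&\text{if }\kappa_{v_i}=\alpha,\\\sigma y_i&\text{otherwise.}\end{cases}
\]
Then $g_v(z_v)=\sigma y_k$. The \emph{range} of $v$ is $r_v:=h_v+g_v(z_v)+\xi$, so the root has range $\ell_n$. For every other node, the definition of $\phi_v$ gives
\begin{equation}\label{eq:exact}
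r_v\ge\tau z_v\ \text{ (with equality if $z_v>0$)},\qquad z_v+\frac{r_v-\tau z_v}\alpha=\sigma\phi_v(h_v).
\end{equation}
Call a node \emph{small} if it is not a leaf and $z_v>h_v$.

\begin{lemma}\label{lem:exchange}
Let $v$ be a node of $S$ with $k\ge1$ children.
\begin{enumerate}
\item[(a)] If $k\ge2$, then $y_0<y_1<\dots<y_k$ and $y_{k-1}\le h_v$.
\item[(b)] If $v$ is small, then $r_v\le5\xi$.
\item[(c)] If $v$ is neither small nor the root, then $g_v(z_v)\le\sigma\phi_v(h_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi(a,\ell):=a+\min\{\ell-\tau a,(\ell-\tau a)/\alpha\}$, which is strictly increasing in $\ell$. The minimum is at most $(\ell-\tau a)/\kappa$ for every $\kappa\in[1,\alpha]$. So~\eqref{eq:key} and~\eqref{eq:exact} give
\[
\sigma\phi_{S'}(h)\ge\Psi\big(a,h+g_{S'}(a)+\xi\big)\ \text{ for all $S'$ and $a,h\ge0$},\qquad\sigma\phi_v(h_v)=\Psi(z_v,r_v).
\]
Hence, if we modify the tree so that $h_v+g_v(z_v)$ does not decrease, with $z_v$ kept fixed, then $\phi_v(h_v)$ does not decrease either. If the modification only affects $v$, its descendants and its earlier siblings, the same follows for the value of the parent's map $g$ at its input, and by induction for $m_S$. Strict increases propagate in the same way.

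(a) If $y_i\le y_{i-1}$, delete the subtree of $v_i$. This does not decrease $g_v(z_v)$ and saves nodes, a contradiction. For the root, $h_v=y_k$ and we are done. So suppose that $v$ is not the root and $h_v<y_{k-1}$. Move the subtree of $v_k$ so that it becomes the sibling just before $v$. The numbers of nodes and leaves stay the same. Since $\phi_{v_k}$ has slope at most $1$, the sum $h_v+g_v(z_v)$ grows by
\[
(\phi_{v_k}(h_v)-h_v)-\sigma(y_k-y_{k-1})\ge(1-\sigma)(y_k-y_{k-1})>0.
\]
This is again a contradiction.

(b), (c) The root is not small. For any other $v$, we may remove $v$ and put its children in its place. This saves a node and replaces $\phi_v$ by $g_v/\sigma$. By the choice of $S$, we get $g_v(h_v)<\sigma\phi_v(h_v)$. If $z_v\le h_v$, then (c) follows. If $z_v>h_v$, then $\sigma\phi_v(h_v)=z_v$ and $g_v(z_v)=\tau z_v-h_v-\xi$ by~\eqref{eq:exact}. Therefore
\[
z_v>g_v(h_v)=g_v(z_v)-c_v(z_v-h_v)=sz_v-\xi+(1-c_v)(z_v-h_v)>sz_v-\xi.
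\]
So $z_v<\xi/\sigma$, and $r_v=\tau z_v\le5\xi$ because $\sigma\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We show the following by induction from the leaves. If $r_v\le\ell_n$, and the subtree of $v$ has $n_v$ nodes and height $D_v$, then $(h_v,z_v,r_v)$ has a $(3n_v-1,2D_v+1)$-link.

For leaves and small nodes we have $r_v\le h_v+\chi$, so this follows from~\eqref{eq:base}. Let $v$ be any other node, with children $v_1,\dots,v_k$. Put $\bar y_i:=y_i$ for $i<k$, and $\bar y_k:=h_v$. By Lemma~\ref{lem:exchange}(a), and because $v$ is not small, we have $y_{i-1}\le\bar y_i\le h_v$ and $y_i\le y_k$ for $1\le i\le k$. By Lemma~\ref{lem:exchange}(b) and (c), every child satisfies
\[
r_{v_i}\le5\xi\qquad\text{or}\qquad r_{v_i}\le\bar y_i+\sigma y_i+\xi\le r_v.
\]
(For a leaf $v_i$ the second bound holds because $g_{v_i}=0$.) In both cases $r_{v_i}\le\min\{\ell_n,\bar y_i+\sigma y_i+\chi\}$. So by induction $(y_{i-1},z_{v_i},r_{v_i})$ has a link. Rule (L2) and~\eqref{eq:exact} turn it into a $(3n_{v_i},2D_v)$-link for
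\[
(\bar y_i,\ y_{i-1},\ \bar y_i+\sigma y_i+\chi).
\]
This range is at least $sy_i+\delta$ for $i<k$, and at least $r_v+\delta$ for $i=k$. If $k\ge2$, then also $sy_{k-1}\le h_v+\sigma y_k\le r_v$. Rule (L3) now completes the induction.

For the root, we obtain an $(O(t\log t),O(\log t))$-link for $(h,0,\ell_n)$, where $sh\le\ell_n$. All pairs are within range $\ell_n$, so (L3) with the levels $0,h,0$ gives such a link for $(0,0,\ell_n)$. Corollary~\ref{cor:finish} finishes the proof.
\end{proof}

\section{Lower bound in the fast regime}\label{sec:fastlower}

We now show that no path does better than the trees. We work with the sites and bonds of Section~\ref{sec:tools}.

\begin{prop}\label{prop:twopoint}
There are constants $\zeta,\xi>0$ with the following property. Let $1\le t\le N$, let $b_0,\dots,b_t\ge0$, and let $u,v$ be sites of classes $z\le b_0$ and $y\le b_t$. The probability that there is an open path $u=v_0,\dots,v_t=v$ in which every $v_i$ has class at most $b_i$ is at most $N^{R-\zeta}/\hV(u,v)$, where
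\[
R:=\max_{0\le i\le t}\big(g_i(z)+g_{t-i}(y)+(1-\sigma)b_i\big).
\]
\end{prop}

\begin{proof}
The constants hidden in $\lesssim$ do not depend on $\zeta$ or $\xi$. We choose $\zeta$ large compared with these constants, and then $\xi$ large compared with $\zeta$. The statement is symmetric under reversing the path. We use induction on $t$.

For $t=1$ we may assume that $z\le y$. By~\eqref{eq:bond} the probability is $\lesssim N^y/\hV(u,v)$, and $R\ge g_1(z)+y\ge y+c_*\xi$ by~\eqref{eq:P3}.

Let $t\ge2$. Call an inner site $v_j$ \emph{early for $u$} if its class is at least $H_j(z)$, and \emph{early for $v$} if its class is at least $H_{t-j}(y)$.

\para{Paths with an early site.} By symmetry, suppose that some site is early for $u$. Let $v_j$ be the first one, and let $a$ be its class. All classes up to position $j$ are at most $a$, and $\sigma a\ge g_i(z)$ for $i\le j$. We apply the induction hypothesis to the first part, with the constant cap $a$. By~\eqref{eq:P2}, its exponent is
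\[
R_1=\max_{i\le j}\big(g_i(z)+g_{j-i}(a)+(1-\sigma)a\big)\le g_j(z)+a.
\]
The second part has exponent $R_2=\max_{i\ge j}(g_{i-j}(a)+g_{t-i}(y)+(1-\sigma)b_i)$. By~\eqref{eq:P2} again, $g_j(z)-\sigma a+g_{i-j}(a)\le g_i(z)$, and so $R_1-sa+R_2\le R$. By the BK inequality and~\eqref{eq:conv}, these paths contribute $\lesssim N^{R-2\zeta}/\hV(u,v)$.

\para{Paths without early sites.} Let $v_rv_{r+1}$ be a long bond, with classes $a$ and $a'$, and let $r'=t-r-1$. By symmetry we may assume that $a\le a'$. We determine the values $x,x'$ for Lemma~\ref{lem:long}.

If $r=0$, then $x=0$. Otherwise we use the induction hypothesis with the caps $H_0(z),\dots,H_{r-1}(z),a$. Since $g_i(z)+(1-\sigma)H_i(z)\le H_i(z)$, we may take
\begin{equation}\label{eq:x}
x=\max\Big\{\max_{i<r}\big(H_i(z)+g_{r-i}(a)-sa\big),\ g_r(z)-\sigma a\Big\}.
\end{equation}
If $r'=0$, then $x'=0$. Otherwise we use the caps $\min\{b_{t-i},H_i(y)\}$, counted from $v$. With
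\[
B:=\max_{0\le i\le r'}\big(g_i(y)+(1-\sigma)b_{t-i}\big),
\]
this gives
\begin{equation}\label{eq:xprime}
x'=h+g_j(a')-sa'\qquad\text{for some $i+j=r'$ and }0\le h\le\min\{B,H_i(y)\}.
\end{equation}
We will prove two claims.
\begin{enumerate}
\item[(A)] For some $\kappa\in[\min\{\alpha,2\},\alpha]$ we have $a+(x-a)/\kappa\le g_{r+1}(z)-\Omega(\xi)$.
\item[(B)] For every $\kappa\in[\min\{\alpha,2\},\alpha]$ we have $a'+x'/\kappa\le B+1$.
\end{enumerate}
Since $g_{r+1}\le g_{t-i}$ for $i\le r'$, we have $g_{r+1}(z)+B\le R$. So the first bound of Lemma~\ref{lem:long} shows that these paths contribute $\lesssim N^{R-\Omega(\xi)}/\hV(u,v)$. By the choice of $\zeta$ and $\xi$, this completes the induction.

\para{Proof of (A).} Suppose first that $r\ge1$ and that a term with $i<r$ attains the maximum in~\eqref{eq:x}. Choose $S$ with $|S|\le r-i$ and $g_S(a)\ge g_{r-i}(a)-1$, and take $\kappa=\kappa_S$. By~\eqref{eq:key} and~\eqref{eq:P3},
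\[
a+\frac{x-a}\kappa\le\frac{H_i(z)+\xi m_S+1}{\kappa_S}\le g_r(z)-\frac{\xi-1}\tau.
\]

In the remaining cases we claim that $H:=H_r(z)$ satisfies
\begin{equation}\label{eq:hubcase}
a\le H,\qquad x=\sigma(H-a),\qquad\sigma H\le g_{r+1}(z).
\end{equation}
Let $r\ge1$. If $a\le z$, then $g_r(a)\ge g_r(z)-\sigma(z-a)$, so the term $i=0$ in~\eqref{eq:x} is at least the last term, and we are in the first case. Hence $z<a<H$, so $\sigma H=g_r(z)$, and~\eqref{eq:hubcase} follows. If $r=0$, then $a=z=H$ and $x=0$. The inner site $v_1$ is not early, so $z\le a'<H_1(z)$, which gives $\sigma z<g_1(z)$.

Take $\kappa=\min\{\alpha,2\}$. By~\eqref{eq:hubcase},
\[
a+\frac{x-a}\kappa=\Big(1-\frac1\kappa\Big)a+\frac\sigma\kappa(H-a)\le\theta H,\qquad\text{where }\theta:=\max\Big\{\frac12,\frac\sigma\kappa\Big\}.
\]
If $\sigma>\frac12$, then $\theta<\sigma$ and $\theta H\le(\theta/\sigma)g_{r+1}(z)$. This suffices because $g_{r+1}(z)\ge c_*\xi$. If $\sigma=\frac12$, then $\theta=c_*=\frac12$, and~\eqref{eq:P3} gives $\theta H\le g_{r+1}(z)-\xi/2$.

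\para{Proof of (B).} The term $i=0$ shows that $B\ge y$, which settles the case $r'=0$. Let $r'\ge1$. Then $a'<H_{r'}(y)$ and $a'\le b_{t-r'}$, so
\begin{equation}\label{eq:B}
B\ge g_{r'}(y)+(1-\sigma)a'.
\end{equation}
Either $a'\le y$ or $\sigma a'<g_{r'}(y)$, and in both cases $B\ge a'$. If $j=0$ in~\eqref{eq:xprime}, then $x'=h-a'\le B-a'$, and we are done.

Otherwise choose $S$ with $|S|\le j$ and $g_S(a')\ge g_j(a')-1$, and put $c=c_S$. By~\eqref{eq:P1} and~\eqref{eq:B}, we have $g_S(h)-\sigma a'\le B-a'$. Therefore
\[
x'-1\le h+g_S(a')-sa'=\big(g_S(h)-\sigma a'\big)+(1-c)(h-a')\le(2-c)(B-a').
\]
This proves (B) if $\kappa\ge2-c$. If $\kappa<2-c$, then $\kappa=\alpha$, and $s-c>\alpha-(1-\sigma)\ge\alpha\sigma$. By~\eqref{eq:P3} and~\eqref{eq:B},
\[
a'+\frac{x'-1}\alpha\le\frac{h+\xi m_S}\alpha+\Big(1-\frac{s-c}\alpha\Big)a'\le g_{r'}(y)+(1-\sigma)a'\le B.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lower}
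There is a constant $c>0$ such that if $1\le T\le n$ and $M(T)\log(T\log n)\le c\log n$, then whp $\calT>T$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:twopoint} with $z=y=0$ and the trivial caps $b_i=\log_Nn$. Then $N^R\le N^{2\xi M(T)}n^{1-\sigma}$. By~\eqref{eq:conv}, the expected number of pairs of sites of class $0$ that are joined by an open path of length at most $T$ is at most $N^{O(M(T))}n^{2-\sigma}$. For small $c$ this is at most $n^{2-\sigma/2}$. So whp these pairs of sites contain only $o(n^2)$ pairs of vertices.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fast} and~\ref{thm:boundary}(a)]
By~\eqref{eq:sign} and Lemma~\ref{lem:growth} we have $M(t)=t^{1/\Delta+o(1)}$, where $1<\Delta<\infty$ in the fast regime and $\Delta=1$ on the boundary. Apply Proposition~\ref{prop:upper} with $t=(\log n)^{\Delta+\eps}$ and Corollary~\ref{cor:lower} with $T=(\log n)^{\Delta-\eps}$.
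\end{proof}

\section{Slow regime}\label{sec:slow}

In this section $\sigma\beta\ge s$, which is equivalent to $1/s+1/\beta\le1$. It implies that $0<\beta-s\le1$, $\sigma\alpha>1$ and $\sigma>\frac12$.

\subsection{Upper bounds and the phase boundary}

We use links with $\nu=0$.

\begin{lemma}\label{lem:step}
Let $\ell':=(1/s+1/\beta)\ell+\chi-2\delta$, and suppose that $\delta\le\ell\le\min\{\ell',\ell_n\}$. If $(0,0,\ell)$ has a $(t,D)$-link, then $(0,0,\ell')$ has a $(2t+1,D+2)$-link.
\end{lemma}

\begin{proof}
Put $y:=(\ell-\delta)/s$. Apply (L2) with $z=0$, taking $a=0$ if $\alpha\le\tau$ and $a=\ell/\tau$ otherwise. This gives a $(t+1,D+1)$-link for $(y,0,y+\chi+\ell/\beta)$, whose range is at least $\ell'+\delta$. By assumption, $(y,0,sy+\delta)$ has a $(t,D)$-link. Now apply (L3) with the levels $0,y,0$.
\end{proof}

By~\eqref{eq:base} we can start this iteration at $\ell=\delta$.

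\begin{proof}[Proof of Theorem~\ref{thm:boundary}(b)]
Here $\ell'=\ell+\chi-2\delta$. Take $K=\exp(\sqrt{\log n})$. After $O(\sqrt{\log n})$ steps the range exceeds $\ell_n$, and then $\log t$ and $D$ are $O(\sqrt{\log n})$. Corollary~\ref{cor:finish} gives the upper bound.

For the lower bound, note that $c_*<\sigma$, $\Delta_1=\infty$ and $\psi(1)=s=\sigma\beta$. So Lemma~\ref{lem:growth}(b) with $p=\infty$ gives $M(t)=O(\log t)$. Corollary~\ref{cor:lower} therefore applies to $T=\exp(c\sqrt{\log n})$ for small $c>0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:slow}]
Now $1/s+1/\beta<1$, and the iteration increases towards $\ell^*=(\chi-2\delta)/(1-1/s-1/\beta)$. A direct computation gives
\[
\frac1\eta=s+\frac{2-s}{1-1/s-1/\beta}>2.
\]
Take $K=n^{\eta+\eps}$ with $\eps>0$ small. For small $\delta$ we have $\ell_n=1/(\eta+\eps)-s-\delta<\ell^*$. So boundedly many steps suffice, and Corollary~\ref{cor:finish} gives $\calT=O(n^{\eta+\eps})$.

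For the other bound take $K=n^\eps$. Join two planted points of level $0$ by a sequence of $O(n^{1/d})$ points with consecutive distances at most $1$. Apply Lemma~\ref{lem:relay} to the sets of vertices of level $0$ within range $0$ of these points. Vertices in consecutive sets are within range $\chi$, so by~\eqref{eq:base} we obtain an $(O(n^{1/d}),2)$-link for $(0,0,\ell_n)$. Hence whp $\calT=O(n^{1/d+\eps})$.
\end{proof}

\subsection{Lower bound}

Let $\eta_*:=\min\{\eta,1/d\}$ and fix $0<\eps<\eta_*$.

\begin{lemma}\label{lem:nolong}
There is a constant $c=c(\eps)>0$ with the following property. Fix a ball of volume $U\in[n^\eps,n]$, a number $Q\ge1$, and a set of $t\le3U^{\eta-\eps}$ rounds. The probability that some edge $xx'$ in the ball with $V(x,x')\ge U/Q$ is active in one of these rounds is $O(Q^\beta n^{-c})$.
\end{lemma}

\begin{proof}
Except with probability $O(U^{-s\eps/2})$, all weights in the ball are at most $\bar w:=U^{1/s+\eps/2}$. A pair with weights $w\le w'$ and $V(x,x')\ge U/Q$ is an active edge in one of the rounds with probability
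\[
O\Big(\min\Big\{1,\frac{Qww'}U\Big\}^\alpha\min\Big\{1,\frac{t\log^2n}w\Big\}\Big)=O\Big(\Big(\frac{Qww'}U\Big)^\beta\Big(\frac{t\log^2n}w\Big)^{\beta-s}\Big).
\]
We have $\E[W^s;W\le\bar w]=O(\log n)$ and $\E[W^\beta;W\le\bar w]=O(\bar w^{\beta-s})$. Since $\beta-2=(\beta-s)(\eta+1/s)$, the expected number of such edges is
\[
O\big(Q^\beta U^{2-\beta}(t\bar w)^{\beta-s}\log^3n\big)=O\big(Q^\beta U^{-(\beta-s)\eps/2}\log^3n\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:slow}]
Let $J$ be a large constant. For $0\le j\le J$ put
\[
R:=n^{(1-\eps)/(dJ)},\qquad r_j:=\tfrac12n^{\eps/d}R^j,\qquad t_j:=R^{d(\eta_*-\eps)j}.
\]
A ball of radius $r_J$ is the whole torus. A \emph{trail} is a path together with strictly increasing rounds in which its edges are active. Its \emph{duration} is the number of rounds from the first to the last, inclusive.

Let $E_j(x,h)$ be the event that the ball of radius $r_j$ around $x$ contains a trail that starts in a round in $[h,h+t_j]$, has duration less than $t_j$, and has its ends at distance at least $r_j/\log n$. Such events are independent for disjoint balls. Let $p_j:=\sup_{x,h}\pr[E_j(x,h)]$. We show by induction that $p_j\le R^{-2(d+1)}$. Since $t_0=1$, we have $p_0=0$.

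Suppose that $E_{j+1}(x,h)$ occurs. We apply Lemma~\ref{lem:nolong} to its ball, with $Q=(R\log n)^d$. If $J$ is large, then except with probability $R^{-3(d+1)}$, no edge of length at least $r_j/\log n$ in this ball is active during $[h,h+2t_{j+1}]$. Assume this.

For $1\le i\le R/(10\log n)$, consider the first vertex of the trail at distance at least $5ir_j$ from its start. Follow the trail from there until it has moved a distance of at least $r_j/\log n$. Each of these pieces stays within distance $2r_j/\log n$ of its first vertex, and they occupy disjoint intervals of time. At most $t_{j+1}/t_j\le R^{1-d\eps}=o(R/\log n)$ of them have duration at least $t_j$. So at least three have duration less than $t_j$.

Fix an $(r_j/2)$-net of the ball with $O(R^d)$ points, and cover $[h,h+2t_{j+1}]$ by $O(R)$ intervals of length $t_j$. Each of the three pieces witnesses an event $E_j$ for one net point and one interval. The three net points have pairwise distances larger than $2r_j$, so these events are independent. Hence
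\[
p_{j+1}\le R^{-3(d+1)}+O\big((R^{d+1}p_j)^3\big)\le R^{-2(d+1)}.
\]

Thus $p_J=o(1)$. Whp all calls in the first $n$ rounds use active edges. So whp no rumour travels a distance of $r_J/\log n$ in fewer than $t_J=n^{(1-\eps)(\eta_*-\eps)}$ rounds. Whp only $o(n^2)$ pairs of vertices are closer than that, so $\calT\ge t_J$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLLS} Z.~Benjert, J.~Komj\'athy, J.~Lengler, J.~Lapinskas, and U.~Schaller. Degree-dependent and distance-dependent contact rates interpolate between explosive, exponential and polynomial epidemic growth. arXiv:2604.26939, 2026.

\bibitem{vdBK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.}, 22, 1985.

\bibitem{Ber} N.~Berger. A lower bound for the chemical distance in sparse long-range percolation models. arXiv:math/0409021, 2004.

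\bibitem{Bis04} M.~Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.}, 32, 2004.

\bibitem{Bis11} M.~Biskup. Graph diameter in long-range percolation. \emph{Random Structures Algorithms}, 39, 2011.

\bibitem{BKLdist} K.~Bringmann, R.~Keusch, and J.~Lengler. Average distance in a general class of scale-free networks with underlying geometry. arXiv:1602.05712, 2016.

\bibitem{BKLgirg} K.~Bringmann, R.~Keusch, and J.~Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.}, 760, 2019.

\bibitem{CD} S.~Chatterjee and P.~S. Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.}, 69, 2016.

\bibitem{CDK} S.~Chatterjee, P.~S. Dey, and D.~Kim. Inhomogeneous long-range first-passage percolation in a random vertex environment. arXiv:2609.20422, 2026.

\bibitem{FPS} N.~Fountoulakis, K.~Panagiotou, and T.~Sauerwald. Ultra-fast rumor spreading in social networks. In \emph{Proc. SODA}, 2012.

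\bibitem{GGM} P.~Gracar, A.~Grauer, and P.~M\"orters. Chemical distance in geometric random graphs with long edges and scale-free degree distribution. \emph{Comm. Math. Phys.}, 395, 2022.

\bibitem{HF} O.~Hallatschek and D.~S. Fisher. Acceleration of evolutionary spread by long-range dispersal. \emph{Proc. Natl. Acad. Sci. USA}, 111, 2014.

\bibitem{JM} J.~Janssen and A.~Mehrabian. Rumors spread slowly in a small-world spatial network. \emph{SIAM J. Discrete Math.}, 31, 2017.

\bibitem{KLLRSS} M.~Kaufmann, K.~Lakis, J.~Lengler, R.~R. Ravi, U.~Schaller, and K.~Sturm. Rumour spreading depends on the latent geometry and degree distribution in social network models. arXiv:2408.01268, 2024.

\bibitem{KLLS1} J.~Komj\'athy, J.~Lapinskas, J.~Lengler, and U.~Schaller. Four universal growth regimes in degree-dependent first passage percolation on spatial random graphs~I. arXiv:2309.11840, 2023.

\bibitem{KLLS2} J.~Komj\'athy, J.~Lapinskas, J.~Lengler, and U.~Schaller. Polynomial growth in degree-dependent first passage percolation on spatial random graphs. arXiv:2309.11880, 2023.

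\bibitem{LLPS} K.~Lakis, J.~Lengler, K.~Petrova, and L.~Schiller. Improved bounds for polylogarithmic graph distances in scale-free percolation and related models. arXiv:2405.07217, 2024.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Tra} P.~Trapman. The growth of the infinite long-range percolation cluster. \emph{Ann. Probab.}, 38, 2010.

\end{thebibliography}

\end{document}
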